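\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mon}{\operatorname{mon}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{The chromatic number of random Kneser graphs\\ for all set sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The random Kneser graph $KG_{n,k}(1/2)$ has the $k$-subsets of $\{1,\ldots,n\}$ as vertices, and each pair of disjoint sets is an edge with probability $1/2$, independently. Kiselev and Kupavskii found the order of $n-\chi(KG_{n,k}(1/2))$ for constant $k$.

We determine, for every $k=k(n)\ge2$, the order of the gap between $\chi(KG_{n,k}(1/2))$ and Lov\'asz' value $n-2k+2$. In particular, the gap is bounded if and only if $k\ge\frac12\log_2\log_2 n-O(\log\log\log n)$. For $k=o(\log\log n)$ we also obtain its asymptotics. The main new ingredients are two lower bounds on the number of monochromatic edges in a coloring of a Kneser graph with too few colors.
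\end{abstract}

\section{Introduction}

Let $n\ge 2k$ and $[n]:=\{1,\ldots,n\}$. The vertices of the {\it Kneser graph} $KG_{n,k}$ are the sets in $\binom{[n]}k$, and two sets are adjacent when they are disjoint. Lov\'asz \cite{Lov} proved Kneser's conjecture that $\chi(KG_{n,k})=n-2k+2$.

The {\it random Kneser graph} $KG_{n,k}(p)$, which goes back to \cite{BGPR}, retains each edge with probability $p$, independently of the others. Lower bounds on its chromatic number were given by Kupavskii \cite{Kup}, by Alishahi and Hajiabolhassan \cite{AH}, and again by Kupavskii \cite{Kup2}. Throughout the paper $n\to\infty$, ``a.a.s.'' means with probability tending to $1$, and
$$G:=KG_{n,k}(1/2),\qquad \Delta:=n-2k+2-\chi(G),\qquad L:=\log_2n,\qquad \Lambda:=\log_2L.$$
The best previous results are due to Kiselev and Kupavskii \cite{KK}. They showed that a.a.s.
\begin{equation}\label{eqold}
\Delta=\Theta\big(\sqrt{L\Lambda}\big)\ \text{ for }k=2,\qquad \Delta=\Theta_k\big(L^{1/(2k-2)}\big)\ \text{ for fixed }k\ge3,
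\end{equation}
and that $\Delta\le12$ for $k\ge(1+\eps)\Lambda$. On the other hand, $\Delta$ is unbounded for $k\le(\frac12-\eps)\Lambda$ by \cite[Section~5]{Kup2}. This left open the order of $\Delta$ for growing $k$ below $\Lambda$, the point at which $\Delta$ becomes bounded, and the constants in \eqref{eqold}. Our main result answers the first two questions.

\begin{thm}\label{thm1}
There are absolute constants $c,C>0$ such that for any $k=k(n)$ with $3\le k\le n/2$ we a.a.s.\ have $c\varphi\le\Delta+1\le C\varphi$, where
$$\varphi:=\begin{cases}
kL^{1/(2k-2)}&\text{if }k\le\Lambda/4,\\[1mm]
1+\dfrac{\Lambda-2k}{\log_2\big(\Lambda/(\Lambda-2k)\big)}&\text{if }\Lambda/4<k<\Lambda/2,\\[3mm]
1&\text{if }k\ge\Lambda/2.
\end{cases}$$
If $k\ge(\frac12+\eps)\Lambda$ for a fixed $\eps>0$, then a.a.s.\ $\chi(G)\ge n-2k-17$.
\end{thm}

Thus $\Delta$ is bounded exactly when $k\ge\Lambda/2-O(\log\Lambda)$. We made no effort to optimize the constant $17$, and for $k\ge(1+\eps)\Lambda$ the one in \cite{KK} is better. The second theorem turns \eqref{eqold} into an asymptotic formula and extends it to growing $k$.

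\begin{thm}\label{thm2} The following hold a.a.s.
\begin{itemize}
\item[(i)] If $k=2$, then $\chi(G)=n-(1+o(1))\sqrt{L\ln L}$.
\item[(ii)] If $k\ge3$ is fixed, then $\chi(G)=n-(c_k+o(1))L^{1/(2k-2)}$, where $c_k>0$ depends only on $k$ and satisfies $c_k=k/e+O(\log k)$.
\item[(iii)] If $k\to\infty$ and $k=o(\Lambda)$, then $\chi(G)=n-(1+o(1))\frac ke L^{1/(2k-2)}$.
\end{itemize}
\end{thm}

The constant $c_k$ is the value of a deterministic extremal problem, stated in Section~\ref{sec2}.

For large $k$, the proofs rest on counting monochromatic edges by means of the Borsuk--Ulam theorem and Morse theory. For small $k$, we refine the analysis of stars from \cite{KK}. Besides textbook facts, the only result we use without proof is one lemma of \cite{KK}, which shrinks the ground set.

Section~\ref{sec2} deals with colorings of Kneser graphs and involves no randomness. The lower bounds on $\chi(G)$ are proved in Section~\ref{sec3} and the upper bounds in Section~\ref{sec4}. Section~\ref{sec5} lists what remains open.

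\section{Kneser colorings}\label{sec2}

Colorings in this section need not be proper. Given a (partial) coloring of $\binom Xk$ and $S\subset X$, let $\mon(S)$ be the number of {\it monochromatic edges} in $S$, that is, of unordered pairs of disjoint subsets of $S$ of the same color. The {\it load} of the coloring is the maximum of $\mon(S)/|S|$ over nonempty $S\subset X$. The coloring {\it saves} $s$ if it uses at most $|X|-s$ colors.

For fixed $k\ge3$, call $c>0$ {\it admissible} if there is a sequence of colorings that save $s\to\infty$, have ground sets of size $O(s)$, and have load at most $(s/c)^{2k-2}$. The constant $c_k$ is the supremum of the admissible numbers.

How many monochromatic edges are forced when we use too few colors? For $KG_{h,k}$ and $h-2k+1$ colors there is a coloring with $\frac12\binom{2k}k$ of them; see Bj\"orner's exercise in \cite[Section~3.5]{Mat}. The lower bound $2^{-k}\binom{2k}k$ was derived in \cite{KK} from a construction of Kaiser and Stehl\'{\i}k \cite{KS}. The gap between $2^k$ and $4^k$ is the reason for the gap between $\Lambda$ and $\Lambda/2$ above. For $h=2^{o(k)}$, we obtain the correct base at the price of three colors.

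\begin{thm}\label{thm3}
Let $j\ge0$ be an integer and $1\le t\le h-2(k+j)^2/k-2$. Every $t$-coloring of $KG_{h,k}$ has at least
$\frac{4^k}{2(h+1)^3}\binom{k+j}k$ monochromatic edges.
\end{thm}

The next bound is designed for colorings that save much more than $k$.

\begin{thm}\label{thm4}
Let $0<\eps<1$, let $b>4k$ be even, and let $1\le t\le h-b-\lceil3k/\eps^2\rceil$. Every $t$-coloring of $KG_{h,k}$ has at least
$\big((1-\eps)(b-4k)\big)^{2k}/(8t^2k!^2)$ monochromatic edges.
\end{thm}

For comparison, using one color on $\binom{[b]}k$ and one for each further element gives $h-b+1$ colors and fewer than $b^{2k}/k!^2$ monochromatic edges.

\subsection{A topological lemma}

Both proofs bound the $\mathbb Z_2$-index of a superlevel set through the Hessian, and the Hessian through a trace. This method is used by Frick, Hosseini, Myzelev, Narnapatti and Vasileuski \cite[Lemmas~4 and~5]{FHMNV} in their work on triangulations of projective spaces. We prove the versions that we need.

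\begin{lemma}\label{lemtop}
Let $\Phi\colon\R^h\to\R$ be smooth and even, with $\Phi(y)\to-\infty$ as $\|y\|\to\infty$. Suppose that at each critical point its Hessian has at most $D$ nonnegative eigenvalues. Let $\gamma\colon S^r\to\R^h$ and $f\colon S^r\to\R^t$ be odd and continuous, where $t+D<r$. Then some $x\in S^r$ satisfies $f(x)=0$ and $\Phi(\gamma(x))\le\Phi(0)$.
\end{lemma}
\begin{proof}
Suppose not. The set $Z:=f^{-1}(0)$ is compact, so there is a regular value $\tau>\Phi(0)$ such that $\gamma(Z)\subset U:=\{\Phi\ge\tau\}$. As $0\notin U$, the quotient $U/\pm$ is a compact manifold with boundary. On it, approximate $-\Phi$ in $C^2$ by a Morse function that agrees with $-\Phi$ near the boundary. If the approximation is close enough, all its critical points have index at most $D$. Hence $U/\pm$ has the homotopy type of a CW complex of dimension at most $D$ (see \cite{Mil}). The double cover $U\to U/\pm$ is therefore classified by a map to $\R P^D$, which gives an odd map $U\to S^D$.

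Compose this map with $\gamma|_Z$, extend it to $S^r$ by Tietze's theorem, and take the odd part. We get an odd map $g\colon S^r\to\R^{D+1}$ with no zeros on $Z$. Then $(f,g)$ has no zeros, contrary to the Borsuk--Ulam theorem.
\end{proof}

\begin{lemma}\label{lemtr}
If $P$ is positive semidefinite and $\Gamma$ is diagonal with positive entries, then $P-\Gamma$ has at most $\sum_i\min(1,P_{ii}/\Gamma_{ii})$ nonnegative eigenvalues.
\end{lemma}
\begin{proof}
We have to count the eigenvalues of $\Gamma^{-1/2}P\Gamma^{-1/2}$ that are at least $1$. Delete the rows and columns whose diagonal entry is at least $1$. By interlacing, each deletion lowers the count by at most $1$. For the remaining matrix the count is at most the trace.
\end{proof}

In the next two subsections, $M$ is the set of {\it ordered} monochromatic edges $(A,B)$, each identified with the vector $\mathbf 1_A-\mathbf 1_B\in\R^h$. We write $e_k$ for the $k$-th elementary symmetric polynomial.

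\subsection{Proof of Theorem~\ref{thm3}}

Suppose that $|M|<K:=4^k\binom{k+j}k/(h+1)^3$. Fix $\rho$ slightly larger than $1+j/k$, so that $2k\rho$ is not an integer and $D:=\lfloor2k\rho^2\rfloor$ satisfies $t+D\le h-2$. Let $\mathcal E$ consist of the vectors in $\{0,\pm1\}^h$ with exactly $2k$ nonzero entries. Put $\omega(e):=1$ for $e\in M$ and $\omega(e):=\eps$ for the other $e\in\mathcal E$, and define
$$\Phi(y):=\ln\sum_{e\in\mathcal E}\omega(e)\exp(\rho\langle e,y\rangle)-\sum_{i=1}^h\ln\cosh y_i,\qquad u_i:=\tanh y_i.$$
Choose $\eps,\delta\in(0,1)$ so small that $\Phi(0)<\ln K-h\delta$. For a large $T$, consider
$$\Sigma:=\Big\{y:\ \max\Big(\frac{\|u\|_1}{2k\rho},\frac{\|y\|_\infty}T\Big)=1\Big\}.$$
This set meets each ray from the origin once, so it is a copy of $S^{h-1}$ with the usual antipodal map.

Put $p(\xi):=e^{\rho\xi}\min(1,\xi/\delta)$ for $\xi\ge0$ and $p(\xi):=0$ for $\xi<0$. Let $g_c(y)$ be the sum of $\prod_{i\in A}p(y_i)$ over the sets $A$ of color $c$, and let $g:=\sum_cg_c$. Let $Z\subset\Sigma$ be the common zero set of the $t$ odd functions
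$$\sum_iu_i\qquad\text{and}\qquad g_c(y)g(-y)-g_c(-y)g(y),\quad 1\le c\le t-1.$$
The last expression sums to zero over all colors, so on $Z$ it vanishes for $c=t$ too. We claim that $\Phi>\Phi(0)$ on $Z$.

\medskip
\textbf{Case I.} $\|y\|_\infty=T$.

Put $a:=\lfloor2k\rho\rfloor\ge 2k$. Since $\|u\|_1\le2k\rho$, all but the $a$ largest $|u_i|$ are at most $2k\rho/(a+1)<1$. The corresponding $|y_i|$ are thus bounded independently of $T$. If $Y\ge T$ is the sum of the $2k$ largest $|y_i|$, then $\|y\|_1\le\frac a{2k}Y+O(1)$. Keeping only the largest term of the sum over $\mathcal E$, we get
$$\Phi(y)\ge\ln\eps+\Big(\rho-\frac a{2k}\Big)Y-O(1).$$
This exceeds $\Phi(0)$ when $T$ is large.

\medskip
\textbf{Case II.} $\|u\|_1=2k\rho$.

The numbers $\alpha_i:=|u_i|/\rho<1$ sum to $k$ over $\{i:y_i>0\}$, and also over $\{i:y_i<0\}$. In particular, both sets have more than $k$ elements, and $g(\pm y)>0$. The ratios $g_c(y)/g(y)$ and $g_c(-y)/g(-y)$ coincide for every $c$, so by the Cauchy--Schwarz inequality
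\begin{equation}\label{eqcs}
\sum_{e\in M}\exp(\rho\langle e,y\rangle)\ge\sum_cg_c(y)g_c(-y)\ge\frac1t\,g(y)g(-y).
\end{equation}
We have $g(y)=e_k(p(y_1),\ldots,p(y_h))$. By Newton's inequalities, for some $z>0$ the term $z^kg(y)$ is the largest of the homogeneous terms of $\prod_i(1+zp(y_i))$. Let $H$ be the binary entropy in natural units. Using $\ln(1+x)\ge H(\alpha)+\alpha\ln x$, we obtain
$$\ln\big((h+1)g(y)\big)\ge\sum_{i:\,y_i>0}\big(H(\alpha_i)+\alpha_i\ln p(y_i)\big)\ge\sum_{i:\,y_i>0}\big(H(\alpha_i)+u_iy_i-\delta\big).$$
The last step uses $\alpha_i\le y_i$ and $\xi\ln(\xi/\delta)\ge-\delta$. The same bound holds for $-y$.

Next, $u_iy_i-\ln\cosh y_i=I(|u_i|)$, where $I(x):=\ln2-H(\frac{1-x}2)$ increases on $[0,1]$. The function $\frac12H(x)+I(x)-x\ln2$ vanishes at $0$ and $1$, and its second derivative is $-1/(2x(1+x))<0$. So it is nonnegative. Also, $H(\alpha_i)\ge|u_i|H(1/\rho)$ by concavity. Therefore
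$$H(\alpha_i)+I(|u_i|)\ge\alpha_i\ln2+\tfrac12H(\alpha_i)\ge\alpha_i\ln2+\tfrac12|u_i|H(1/\rho).$$
We sum over $i$ and use \eqref{eqcs} and $\exp(k\rho H(1/\rho))\ge\binom{k+j}k$. This gives
$$\Phi(y)\ge2k\ln2+k\rho H(1/\rho)-3\ln(h+1)-h\delta\ge\ln K-h\delta>\Phi(0),$$
and the claim is proved.

\medskip
As $Z$ is compact, the claim also holds for $\Phi_\eta(y):=\Phi(y)-\eta\|y\|^2/2$ with some $\eta>0$. This function is even and tends to $-\infty$. Let $y$ be a critical point of it. Choose $e\in\mathcal E$ at random with probability proportional to $\omega(e)\exp(\rho\langle e,y\rangle)$, and let $m_i$ and $q_i$ be the means of the $i$-th coordinate of $e$ and of its square. Then $\rho m_i=u_i+\eta y_i$, and so $\rho|m_i|\ge|u_i|$. The Hessian is $P-\Gamma$, where $P$ is the covariance matrix of $\rho e$ and $\Gamma_{ii}=1-u_i^2+\eta$. If $\rho^2q_i\le1$, then
$$P_{ii}\le\rho^2q_i-u_i^2\le\rho^2q_i\Gamma_{ii}.$$
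Thus $\min(1,P_{ii}/\Gamma_{ii})\le\rho^2q_i$ for all $i$. Since $\sum_iq_i=2k$, Lemma~\ref{lemtr} shows that there are at most $D$ nonnegative eigenvalues. As $t+D<h-1$, the claim contradicts Lemma~\ref{lemtop}. \qed

\subsection{Proof of Theorem~\ref{thm4}}

Put $\theta:=1-2k/b$. Since $\theta^2b\ge b-4k$, it suffices to refute the inequality
\begin{equation}\label{eqM}
|M|\le\big((1-\eps)\theta^2b\big)^{2k}/(4t^2k!^2).
\end{equation}
As in B\'ar\'any's proof \cite{Bar} of Kneser's conjecture, we start from Gale's construction. Let $S^{h-b}$ be the unit sphere of the space of $y\in\R^h$ with $\sum_iy_ii^a=0$ for $a=0,\ldots,b-2$. Each $y\in S^{h-b}$ changes sign at least $b-1$ times, since otherwise a polynomial of degree at most $b-2$ would match the signs of its nonzero coordinates. By compactness, there is $\delta>0$ such that each $y\in S^{h-b}$ has at least $b/2$ coordinates that are at least $\delta$.

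Let $p(y)$ be the probability vector proportional to $\big(\min(\max(y_i,0),\delta)\big)_{i\in[h]}$. Its entries are at most $2/b$, and so $e_k(p(y))\ge\theta^k/k!$. Define probability distributions on $k$-sets and on ordered edges by
$$\mu_y(A):=\frac{\prod_{i\in A}p_i(y)}{e_k(p(y))},\qquad P_y(A,B):=\mu_y(A)\mu_{-y}(B).$$
Every value of $P_y$ is at most $\pi_0:=k!^2(2/(\theta b))^{2k}$. Let $Z$ be the set of $y$ for which $\mu_y$ and $\mu_{-y}$ give each color the same mass. It is the zero set of $t-1$ odd continuous functions, so it is nonempty. By the Cauchy--Schwarz inequality, $P_y(M)\ge1/t$ on $Z$.

Start with the function $Q=0$ on edges. As long as there is $y\in Z$ such that replacing $Q$ with $\max(Q,P_y)$ raises $\sum_{e\in M}Q(e)$ by at least $1/(2t)$, make this replacement. Let $y^1,\ldots,y^N$ be the points used. Then $N\le2t\pi_0|M|$, so by \eqref{eqM}
\begin{equation}\label{eqN}
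2tN\le\big(2(1-\eps)\theta\big)^{2k}\le4^k.
\end{equation}
When the process stops, each $y\in Z$ satisfies $\sum_e\min(P_y(e),Q(e))\ge1/(2t)$. Hence for some $a\in[N]$
$$\frac1{2tN}\le\sum_e\sqrt{P_y(e)P_{y^a}(e)}\le\frac{(\sigma_+\sigma_-)^k}{\theta^{2k}},\qquad\text{where }\sigma_\pm:=\sum_i\sqrt{p_i(\pm y)p_i(\pm y^a)}.$$
By \eqref{eqN}, we get $\sigma_++\sigma_-\ge2\sqrt{\sigma_+\sigma_-}\ge1+\eps$.

Let $v(y)$ be the unit vector with coordinates $\big(\sqrt{p_i(y)}-\sqrt{p_i(-y)}\big)/\sqrt2$. It is an odd function of $y$. The positive terms of $\langle v(y),v(y^a)\rangle$ sum to $(\sigma_++\sigma_-)/2$, and the absolute values of all terms sum to at most $1$. So $\langle v(y),v(y^a)\rangle\ge\eps$. Put $D:=\lceil3k/\eps^2\rceil$ and
$$\Phi(\xi):=\ln\sum_{a=1}^N2\cosh\langle v(y^a),\xi\rangle-\frac{\|\xi\|^2}{2D}.$$
The Hessian of the first term is the covariance matrix of a random unit vector, and so has trace at most $1$. By Lemma~\ref{lemtr}, the Hessian of $\Phi$ has at most $D$ nonnegative eigenvalues. But for all $y\in Z$
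$$\Phi(\eps Dv(y))\ge\eps^2D/2>k\ln4\ge\ln(2N)=\Phi(0).$$
Since $t-1+D<h-b$, this contradicts Lemma~\ref{lemtop}. \qed

\subsection{Repairing a coloring}

The following lemma is needed only for Theorem~\ref{thm2}(ii).

\begin{lemma}\label{lemrep}
Let $0<\eps\le1$. Suppose that a partial coloring of $\binom Xk$ saves $s$ and leaves at most $\eps s^k$ sets uncolored. Suppose also that its load is at most $\tau$ after we ignore at most $\eps s^{2k-1}$ edges. Then for some $X'\subset X$ there is a coloring of $\binom{X'}k$ that saves at least $s-3\sqrt\eps s-1$ and has load at most $\tau+\sqrt\eps s^{2k-2}$.
\end{lemma}
\begin{proof}
Spread the uncolored sets evenly over $\lceil\sqrt\eps s\rceil$ new colors. This creates at most $\eps s^{2k-1}$ monochromatic edges, which we add to the ignored ones. While some element lies in more than $\sqrt\eps s^{2k-2}$ of the surviving ignored edges, delete it. There are at most $2\sqrt\eps s$ deletions.
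\end{proof}

\section{Proofs of the lower bounds in Theorems~\ref{thm1} and~\ref{thm2}}\label{sec3}

By passing to subsequences, we may assume that $k$ stays in one of the ranges treated below. Write $G|_S$ for the subgraph of $G$ induced on $\binom Sk$. For a large absolute constant $C_0$, put
$$\lambda:=L^{1/(2k-2)},\qquad h_0:=\lceil C_0k^6\lambda^2\rceil,\qquad\beta:=(k+3)\log_2h_0,\qquad L':=L+\Lambda.$$

\begin{lemma}[Kiselev and Kupavskii {\cite[Lemma~9 of the arXiv version]{KK}}]\label{lemKK}
Let $k\ge2$ and $h_0/k^5\to\infty$. Suppose that all $h\ge h_0$ satisfy $\binom{h/(3k^2)}k>2^{20k}hL$ and $\binom{h/(3k^2)}k^2>2^{40k}h^3L$. Then a.a.s., for every $B\subset[n]$ with $|B|\ge h_0$, each proper coloring of $G|_B$ with at most $|B|$ colors has a color whose sets share an element.
\end{lemma}

Our $h_0$ meets these conditions, because $\binom xk\ge(x/k)^k$. Deleting such a color together with its common element does not change the saving. We repeat this as long as possible. Consequently, a.a.s., for any integer $0\le s\le n-\chi(G)$,
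\begin{equation}\label{eqB}
G|_B\text{ has a proper coloring with $h-s$ colors for some $B$ of size }h:=\min(n,h_0).
\end{equation}

We need one more probabilistic statement. Suppose that some colors of a partial coloring of $\binom Sk$ are assigned distinct {\it centers} in $S$. A colored set is {\it central} if its color has a center and the set contains it. Otherwise it is {\it non-central}. The quantity $\mon(S)$ always counts edges of $KG_{n,k}$, so for a proper coloring of $G$ it counts missing edges.

\begin{lemma}\label{lemcount}
A.a.s.\ the following holds for all nonempty $S\subset[n]$ with $|S|\le h_0$, all proper partial colorings of $G|_S$ with at most $h_0$ colors, and all choices of centers. If $v$ sets are colored and $v'$ of them are non-central, then
\begin{align}
\mon(S)&\le|S|L'+\beta v,\label{eqA1}\\
\mon(S)&\le|S|L'+k\tbinom{|S|}k+\beta v'.\label{eqA2}
\end{align}
\end{lemma}
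\begin{proof}
There are at most $n^x$ sets $S$ of size $x$. On each of them there are at most $h_0^{(k+1)v}$ partial colorings with a given $v$. If we name each color by its center when it has one, we also see that there are at most $(k+1)^{\binom xk}(2h_0^{k+1})^{v'}$ colorings with a given $v'$. A coloring is proper with probability $2^{-\mon(S)}$. So the lemma fails with probability at most $2\sum_{x\ge1}L^{-x}\sum_{v\ge0}(2/h_0^2)^v=o(1)$.
\end{proof}

From now on we assume that the conclusions of Lemmas~\ref{lemKK} and~\ref{lemcount} hold, and we fix a coloring as in \eqref{eqB}. The rest of the section is deterministic.

\subsection{The case $k>\Lambda^{0.9}$}

Take $s=n-\chi(G)$. We pass to larger sets using the most popular color, as Kupavskii did in \cite{Kup2}.

\begin{lemma}\label{lemlift}
If $\binom{k+l}l\ge4\beta h_0$, then $KG_{h,k+l}$ has a coloring with $h-s$ colors and at most $4h_0^{2l+1}L$ monochromatic edges.
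\end{lemma}
\begin{proof}
Give each $(k+l)$-subset of $B$ the most frequent color among its $k$-subsets. That color occurs at least $4\beta$ times. Thus each monochromatic edge yields a monochromatic complete bipartite subgraph of $KG_{n,k}$ with parts of size at least $4\beta$. Let $v$ be the number of $k$-sets in all these subgraphs, and $E$ the number of monochromatic edges that they span. Then $E\ge2\beta v$, so \eqref{eqA1} gives $E\le2hL'\le4h_0L$. Each of these $E$ edges lies in at most $h_0^{2l}$ edges of $KG_{h,k+l}$.
\end{proof}

First let $\Lambda^{0.9}<k\le\Lambda/4$, so that $\log h_0=O(k^{1/9})$. Take $l:=\lceil4\log h_0/\log k\rceil$ and $k':=k+l$. Then $\binom{k+l}l\ge k^{l/2}\ge h_0^2\ge4\beta h_0$ and $h_0^{2l+3}=e^{o(k)}$. Fix $\eps\in(0,1)$, and let $b$ be the largest even integer not exceeding $s-\lceil3k'/\eps^2\rceil$. If $b>4k'$, then Theorem~\ref{thm4} and Lemma~\ref{lemlift} give
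$$\big((1-\eps)(b-4k')\big)^{2k'}\le32\,k'!^2h_0^{2l+3}L.$$
So in any case
$$s\le\frac{1+o(1)}{1-\eps}\cdot\frac ke\lambda+O(k/\eps^2).$$
With $\eps=1/2$ this is the bound in Theorem~\ref{thm1}. If $k=o(\Lambda)$, then $\lambda\to\infty$, and a small $\eps$ gives the bound in Theorem~\ref{thm2}(iii).

Now let $k>\Lambda/4$. Then $h_0=O(k^6)$ and we may take $l=8$. Put $u:=\Lambda-2k$. If
\begin{equation}\label{eqj}
\binom{k+j}k\ge k^{121}2^u,
\end{equation}
then the bound in Theorem~\ref{thm3} for $(k+8)$-sets exceeds that in Lemma~\ref{lemlift}. Hence $s<2(k+8+j)^2/(k+8)+2$, and so $\Delta<20+4j+2j^2/k$.

For $k\ge(\frac12+\eps)\Lambda$ we may take $j=0$, which gives $\chi(G)\ge n-2k-17$. For $k\ge\Lambda/2$ we may take $j=122$. For $\Lambda/4<k<\Lambda/2$, put $\psi:=u/\log_2(\Lambda/u)$. Inequality \eqref{eqj} holds if $j\ge243$ and $\binom{k+j}k\ge4^u$. When $\Lambda/u\ge256$, the latter is true for $j\ge4\psi$, since then
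$$\binom{k+j}k\ge\Big(1+\frac k{4\psi}\Big)^{4\psi}\ge\Big(\frac\Lambda u\Big)^{2\psi}=4^u.$$
When $\Lambda/u<256$, it is true for $j=16k=O(\psi)$. In both cases $\Delta=O(1+\psi)$, as required.

\subsection{The case $k\le\Lambda^{0.9}$}

Here $\lambda$ exceeds any fixed power of $k$, $\Lambda$ and $\beta$, and $h=h_0$. We may assume that $s\ge\lambda/2$. Put $N_x:=\binom xk$ and $d(x):=N_x/(8kx)$. The function $d$ increases, and for $x\ge s$ we have
\begin{equation}\label{eqd}
\beta\le d(x)/4,\qquad k\tbinom{x-2}{k-2}\le d(x)/4.
\end{equation}

We choose centers greedily, following \cite[Section~3.2]{KK}. Put $X_x:=B$ for $x\ge h$. Suppose that $X_x$ is defined for some $x\le h$. If a color without a center has at least $d(x)$ sets in $\binom{X_x}k$ through one element, call this element $z_x$, make it the center of that color, and put $X_{x-1}:=X_x\setminus\{z_x\}$. We refer to these sets as the {\it star} of $z_x$, and we name the color $z_x$ too. The process stops at some $X_m$. Then $m-s\ge0$ colors have no center.

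\begin{lemma}\label{lemgreedy}
Let $k\ge3$. For $y\ge m$, the number of sets in $\binom{X_y}k$ with colors $z_x$, $x>y$, is
\begin{equation}\label{eqU3}
O(ky^2L/N_y)+o(N_s).
\end{equation}
Moreover, $m\le(k/e+O(\log k))\lambda$.

Let $k=2$. For $S\subset B$, the number of non-central pairs in $S$ whose color has a center is
\begin{equation}\label{eqU2}
O(|S|L/m+L\Lambda).
\end{equation}
Moreover, $m=O(\sqrt{L\Lambda})$. All implied constants are absolute.
\end{lemma}
\begin{proof}
Let $w\ge m$ and $S\subset B$. Let $U$ be the number of non-central sets in $\binom Sk$ with colors $z_x$, $w<x\le2w$. By \eqref{eqd}, each of them is disjoint from at least $\frac34d(w)$ sets in the star of its color. Apply \eqref{eqA2} to these sets and stars, on the ground set $S\cup X_{2w}$. If $p$ is the size of this ground set, we get
$$U\le\frac2{d(w)}\Big(pL'+k\binom pk\Big).$$

For $k=2$ we have $p\le h=O(L)$, so $U=O((|S|+w)L/w)$. Summing over $w=2^im<h$ gives \eqref{eqU2}.

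For $k\ge3$, take $S=X_y$ and $w=2^iy<h$. Then $p\le2w$ and $U=O(kw^2L/N_w+k^23^kw)$. The first term at least halves when $w$ doubles. The second terms sum to $O(k^83^k\lambda^2)=o(N_s)$, because $N_s\ge(\lambda/2k)^k$. This proves \eqref{eqU3}.

It remains to bound $m$. Let $W$ be the number of sets in $\binom{X_m}k$ whose color has no center. Since the process has stopped, each of them meets fewer than $kd(m)=N_m/(8m)$ sets of its color in $X_m$. If $W\ge N_m/2$, then by convexity they span at least
$$\frac12\Big(\frac{W^2}m-\frac{WN_m}{8m}\Big)\ge\frac{3W^2}{8m}$$
monochromatic edges. Now \eqref{eqA1} and \eqref{eqd} give $N_m^2=O(m^2L)$.

If $W<N_m/2$, then $N_m/2$ is bounded by \eqref{eqU3} with $y=m$, or by \eqref{eqU2} with $S=X_m$. Altogether, $m^2=O(L\Lambda)$ for $k=2$, and $N_m^2=O(km^2L)$ for $k\ge3$. As $N_m\ge m^k/(2\,k!)$, the latter gives $m^{2k-2}=O(k\cdot k!^2L)$. Stirling's formula completes the proof.
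\end{proof}

For $k\ge3$, taking $s=n-\chi(G)$ and using $s\le m$, we obtain
\begin{equation}\label{eqsmall}
n-\chi(G)\le(k/e+O(\log k))\lambda.
\end{equation}
This finishes the lower bounds on $\chi(G)$ in Theorems~\ref{thm1} and~\ref{thm2}(iii).

\subsection{Fixed $k\ge3$}

Let $c>c_k$. We will see in Section~\ref{sec4} that $c_k>1/2$. Suppose that for infinitely many $n$ we have \eqref{eqB} with $s=\lceil c\lambda\rceil$. Take $y:=Cs$, where $C$ is a large integer, so that $m\le y\le h$. Keep only the sets in $\binom{X_y}k$, and uncolor those with colors $z_x$, $x>y$.

The resulting partial coloring saves $s$. By \eqref{eqU3}, it leaves at most $\eps s^k$ sets uncolored, where $\eps=O_{k,c}(1/C)$. By \eqref{eqA1}, its load is at most
$$L'+\beta y^{k-1}\le(1+o(1))(s/c)^{2k-2}.$$
Lemma~\ref{lemrep} now shows that $c-O_{k,c}(\sqrt\eps)$ is admissible, which is false for large $C$. Therefore a.a.s.\ $n-\chi(G)\le(c_k+o(1))\lambda$.

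\subsection{The case $k=2$}

Suppose that \eqref{eqB} holds with $s=\lceil(1+\eps)\sqrt{L\ln L}\rceil$, where $0<\eps<1$ is fixed. By Lemma~\ref{lemgreedy}, $m=O(s)$. The plan is to find about $s^2/2$ pairs that must take the colors of outside centers, and then to show that these colors cannot absorb so many.

We first show that, for an absolute constant $C_1\ge1$,
\begin{equation}\label{eqsparse}
\text{every $S\subset B$ contains at most $C_1s|S|$ non-central pairs.}
\end{equation}
We may assume that $|S|\ge s$. For colors with a center, use \eqref{eqU2}. If the other colors appear on $W$ pairs in $S$, then these pairs span at least $\frac12(W^2/m-2|S|W)$ monochromatic edges. So \eqref{eqA1} gives $W=O(s|S|)$.

Fix a small $\delta>0$ and start with $Y:=X_m$. While there is a center $z\notin Y$ whose color appears on more than $\delta s$ pairs in $Y$, add $z$ to $Y$. After $j$ steps, \eqref{eqU2} gives $j\delta s=O((m+j)L/s+s^2)$. Since $L/s=o(s)$, the process ends with $|Y|=O(s/\delta)$.

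Call a color {\it outer} if it has a center outside $Y$. There are exactly $|Y|-s$ other colors. For each such color $c$, choose an element of largest degree $q_c$ in the graph formed by its pairs in $Y$. Let $r_c$ be the number of these pairs that avoid the chosen element. The color spans at least $r_c(q_c-2)$ monochromatic edges, and also at least $\frac12r_c(r_c-2q_c)$. So it spans at least $r_c^2/4-2r_c$ of them. By \eqref{eqA1} we get $\sum r_c^2=O(|Y|L)$, whence $\sum r_c=O(|Y|\sqrt L)=o(s^2)$. At least $s$ elements of $Y$ were never chosen. Therefore, if $a_1\ge\ldots\ge a_J$ are the numbers of pairs in $Y$ of the outer colors, then
\begin{equation}\label{eqneed}
\sum_ia_i\ge\binom s2-o(s^2),\qquad a_1\le\delta s.
\end{equation}

Let $z'_1,\ldots,z'_J$ be the corresponding centers, and let $g_i$ be the number of central pairs $\{z'_{i'},z'_i\}$ with $i'<i$. Each of these has color $z'_{i'}$ or $z'_i$, and so forms at least $a_i$ monochromatic edges with pairs in $Y$. Put $i_0:=\lceil2C_1s\rceil+1$ and $x_+:=\max(x,0)$. By \eqref{eqsparse}, for every $j\le J$ we have
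$$\sum_{i\le j}g_i\ge\Big(\binom j2-C_1sj\Big)_+\ge\sum_{i\le j}(i-i_0)_+.$$
The $a_i$ are nonincreasing, so summation by parts gives the first inequality in
$$T_j:=\sum_{i\le j}(i-i_0)_+a_i\le\sum_{i\le j}g_ia_i\le jL'+2j^2+O_\delta(sL).$$
The second is \eqref{eqA2} on the ground set $Y\cup\{z'_1,\ldots,z'_j\}$, applied to the pairs just mentioned. Recall that $J\le h=O(L)$. If $J>2i_0$, another summation by parts gives
$$\sum_{i>2i_0}a_i\le\frac{T_J}{J-i_0}+\sum_{2i_0<j<J}\frac{T_j}{(j-i_0)^2}\le L'\ln\frac h{i_0}+O_\delta(L)=\Big(\frac12+o(1)\Big)L\ln L.$$
The first $2i_0$ terms $a_i$ contribute $O(\delta s^2)$, with an absolute implied constant. For small $\delta$ this contradicts \eqref{eqneed}. Thus a.a.s.\ $n-\chi(G)\le(1+o(1))\sqrt{L\ln L}$.

\section{Proofs of the upper bounds in Theorems~\ref{thm1} and~\ref{thm2}}\label{sec4}

The following general form of the second moment argument from \cite[Section~4]{KK} reduces the task to constructing colorings of small load.

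\begin{lemma}\label{lememb}
Fix $\eps>0$ and let $h=n^{o(1)}$. If some coloring of $\binom{[h]}k$ saves $s$ and has load at most $(1-\eps)L$, then a.a.s.\ $\chi(G)\le n-s$.
\end{lemma}
\begin{proof}
Let $\xi$ count the injections $[h]\to[n]$ that send all monochromatic edges to non-edges of $G$. If the images of two injections share $j$ elements, then the two copies share at most $(1-\eps)Lj$ of these edges. For a random pair of injections this overlap has probability at most $(h^2/(n-h))^j$. Hence
$$\frac{\mathsf E\xi^2}{(\mathsf E\xi)^2}\le\sum_{j\ge0}\Big(\frac{h^2n^{1-\eps}}{n-h}\Big)^j=1+o(1),$$
and a.a.s.\ $\xi>0$. Extend the copied coloring by giving each remaining set the name of one of its elements outside the image.
\end{proof}

\subsection{Theorems~\ref{thm1} and~\ref{thm2}(iii)}

Color $A\in\binom{[h]}k$ with $\lceil\max A/k\rceil$. This saves $h-\lceil h/k\rceil$. Charging each monochromatic edge to its largest element, we see that the load is at most $kh^{2k-2}/(k-1)!^2$. In particular,
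\begin{equation}\label{eqck}
c_k\ge\Big(1-\frac1k\Big)\Big(\frac{(k-1)!^2}k\Big)^{1/(2k-2)},
\end{equation}
and the right-hand side is both larger than $1/2$ and equal to $k/e+O(\log k)$.

For $k\le\Lambda/4$, apply Lemma~\ref{lememb} with $h=\lfloor((k-1)!^2/2k)^{1/(2k-2)}\lambda\rfloor$. This proves the upper bound in Theorem~\ref{thm2}(iii). It also gives $\Delta\ge c'k\lambda-2k$ for an absolute $c'>0$, which proves Theorem~\ref{thm1} when $\lambda\ge4/c'$.

In the remaining cases we use a single color on $\binom{[2k+j]}k$. There are at most $\frac124^k\binom{2k+j}j$ edges, so Lemma~\ref{lememb} gives $\Delta\ge j+1$ whenever
$$\binom{2k+j}j\le2^u,\qquad u=\Lambda-2k.$$
If $k\le\Lambda/4$ and $\lambda<4/c'$, take $j=\lfloor k/10\rfloor$. If $\Lambda/4<k<\Lambda/2$, take $j=\lfloor c\psi\rfloor$, where $\psi=u/\log_2(\Lambda/u)$ and $c$ is a small absolute constant. Indeed,
$$\log_2\binom{2k+j}j\le c\psi\log_2\frac{2e\Lambda}{c\psi}\le cu\Big(\log_2\frac{2e}c+2\Big)\le u.$$
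For $k\ge\Lambda/2$ the trivial bound $\Delta\ge0$ suffices. Theorem~\ref{thm1} is proved.

\subsection{Fixed $k\ge3$}

Let $c$ be admissible. Take a coloring $\kappa$ of $\binom Xk$ that saves a large $s$, has $|X|=O(s)$, and has load $\tau\le(s/c)^{2k-2}$. We blow it up. The implied constants below depend neither on $s$ nor on the size of the blow-up.

Within each color, repeatedly choose an element lying in the most unassigned sets $A$, and assign it to all of them as their {\it root} $z(A)$. Call two sets of the same color a {\it bad pair} if they intersect and have different roots.

Let $m_\ell$ be the size of color $\ell$, and let $J:=\lceil\sqrt s\rceil$. Fix a set $A'$ of this color and $x\in A'$, and count the sets $A\ni x$ of this color whose root was chosen before $z(A')$. Such a root differs from $x$. So the first $J$ roots account for at most $J|X|^{k-2}$ sets. The later roots account for at most $m_\ell/J$ sets, by the greedy choice. Also, since a set meets at most $k|X|^{k-1}$ sets, we have $\sum m_\ell^2\le2\tau|X|+k|X|^{2k-1}=O(s^{2k-1})$. Thus the number of bad pairs is at most
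$$\sum_\ell km_\ell\big(J|X|^{k-2}+m_\ell/J\big)=O(s^{2k-3/2}).$$

Now consider the ground set $X\times[r]$. If a $k$-set projects to a $k$-set $A\subset X$ and contains $(z(A),i)$, give it the color $(\kappa(A),i)$. This partial coloring saves $rs$ and leaves $O((rs)^k/s)$ sets uncolored. A monochromatic edge projects to two sets of the same color with different roots, and the roots have the same second coordinate. So each such pair of sets has at most $r^{2k-1}$ lifts. We ignore the $O((rs)^{2k-1}/\sqrt s)$ lifts of bad pairs.

Let $S\subset X\times[r]$ have $f(x)$ elements above $x\in X$. A monochromatic edge $\{A,A'\}$ of $\kappa$ has at most $r^{2k-2}\min_{x\in A\cup A'}f(x)$ monochromatic lifts in $S$. The total number of these lifts is at most
$$r^{2k-2}\sum_{i=1}^r\mon\big(\{x:f(x)\ge i\}\big)\le r^{2k-2}\tau|S|.$$
By Lemma~\ref{lemrep}, we obtain a coloring that saves $(1-O(s^{-1/4}))rs$ and has load at most $(1+O(s^{-1/4}))(rs/c)^{2k-2}$.

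Given $\eps>0$, fix a large $s$ and put $r:=\lfloor(1-\eps)c\lambda/s\rfloor$. Lemma~\ref{lememb} gives $n-\chi(G)\ge(1-2\eps)c\lambda$ a.a.s. Together with \eqref{eqsmall} and \eqref{eqck}, this also shows that $c_k$ is finite and equal to $k/e+O(\log k)$. Theorem~\ref{thm2}(ii) is proved.

\subsection{The case $k=2$}

We sharpen the construction of \cite[Section~4.1]{KK}. Put $h:=\lfloor L\rfloor$, $s:=\lfloor(1-\eps)\sqrt{L\ln L}\rfloor$, and $a_x:=\lfloor(1-\eps)L/x\rfloor$ for $s<x\le h$. Then
$$\sum_xa_x=(1-\eps-o(1))\tfrac12L\ln L>\binom s2+L.$$
Give each pair with largest element $x>s$ the color $x$. Split $\binom{[s]}2$ into groups according to the largest element. Go through the colors $x$ in order, and assign to $x$ as many uncolored pairs from the first unfinished group as possible, up to $a_x$. Each group wastes at most $L/s$ of the total capacity, so all pairs get colored.

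This coloring saves $s$. Every monochromatic edge of color $x$ contains $x$, and there are at most $xa_x\le(1-\eps)L$ such edges. So the load is at most $(1-\eps)L$, and Lemma~\ref{lememb} completes the proof of Theorem~\ref{thm2}(i).

\section{Conclusion}\label{sec5}

Three questions remain open. First, for $k\sim a\Lambda$ with $0<a<1/2$, we know $\Delta$ only up to a constant factor. We expect that $n-\chi(G)\sim b$, where $\binom bk\binom{b-k}k\approx L$, so that the single-color construction of Section~\ref{sec4} is asymptotically optimal. Second, we have no closed formula for $c_k$.

Third, we do not know whether a.a.s.\ $\chi(G)=n-2k+2$ for $k\ge(\frac12+\eps)\Lambda$. Our argument loses a bounded number of colors in Lemma~\ref{lemlift} and three more in Theorem~\ref{thm3}. Because of the latter loss, the minimum number of monochromatic edges for exactly $h-2k+1$ colors \cite[Problem~7]{KK} is not determined here either.

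\end{document}
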